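\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\OO{{\mathcal O}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\RR{\mathcal{R}}
\def\R{\mathbf{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbf{P}}
\def\FM{\widehat{\mathcal S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bs}{Bs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Regularity and pluricanonical embeddings]{Regularity on abelian varieties and pluricanonical embeddings: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
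\maketitle
\tableofcontents

\section{Introduction}

The theory of $M$-regularity turns bounds on cohomological support loci into generation statements. Pareschi and Popa used it in \cite{PP3} to extend the tricanonical embedding of curves to higher dimension. Let $Y$ be a smooth complex projective variety of general type and maximal Albanese dimension, and let $Z$ be the exceptional locus of its Albanese map $a$. They prove that $\omega_Y^{3}$ is very ample away from $Z$, provided that $a(Y)$ is not ruled by tori (\cite{PP3}, Theorem 6.1). This hypothesis excludes, for instance, every ramified cover of an abelian variety. Without it, their exponent is $6$ (\cite{PP3}, Theorem 6.7).

Later progress concerned mainly birationality. The tricanonical map is birational by Chen--Hacon \cite{CH} if $\chi(\omega_Y)>0$, and by Jiang--Lahoz--Tirabassi \cite{JLT} in general; the fourth power had been treated by Tirabassi \cite{Ti}. As for very ampleness, Lombardi--Popa--Schnell \cite{LPS} obtained the exponent $3r$ for canonical singularities of index $r\ge2$. To our knowledge the exponent $6$ has not been lowered for smooth varieties, even when $a$ is finite. Here we show that the optimal exponent is $3$ when $a$ is finite, and $6$ in general.

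In \S2 we recall the results we need, and attach to each point a subvariety that we call its leaf. In \S3 we prove that the canonical bundle is continuously globally generated at every point whose leaf avoids the bad singularities of the Stein factorization of $a$ (Theorem \ref{cgg}). The starting point is the Chen--Jiang decomposition \cite{CJ}. The new observation is that the points where generation fails carry vector fields, whose flows preserve this failure.

The main result is in \S4. \emph{With no hypothesis on $a(Y)$, the bundle $\omega_Y^2$ is globally generated and $\omega_Y^3$ is very ample away from $a^{-1}(a(Z)+S)$, where $S$ is the largest subtorus stabilizing $a(Y)$} (Theorem \ref{main}). For $S=0$ this is the theorem of Pareschi and Popa. For $Z=\emptyset$ it says that \emph{every variety of general type with finite Albanese map has base point free bicanonical and very ample tricanonical bundle}. This remains true with rational Gorenstein singularities. For $\omega_Y^4$ it suffices to remove, besides $Z$, certain images of abelian varieties (Theorem \ref{four}).

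It is natural to hope that $\omega_Y^3$ is always very ample away from $Z$ alone. In \S5 we disprove this: \emph{in every dimension $\ge3$ there is a $Y$ for which no $\omega_Y^m$ with $m\le5$ is very ample away from $Z$} (Theorem \ref{example}).

Finally, in \S6 we settle the question left open by the tensor product theorem of \cite{PP3}. \emph{Tensor products of arbitrary $M$-regular sheaves are $M$-regular on abelian varieties of dimension at most $3$, and on no others} (Theorem \ref{tensor}).

\section{$M$-regular sheaves, direct images and leaves}

\noindent{\bf $M$-regular sheaves.}
We work over $\CC$. For a coherent sheaf $\F$ on an abelian variety $A$, put $V^i(\F)=\{\alpha\in\Pic^0(A)\mid H^i(\F\otimes\alpha)\neq0\}$. The sheaf is \emph{$GV$}, \emph{$M$-regular}, or \emph{$IT_0$} if, for all $i>0$, this locus has codimension $\ge i$, has codimension $>i$, or is empty, respectively. We use the same terms for a sheaf on a variety finite over $A$ when they apply to its direct image.

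\begin{proposition}[\cite{PP1}, Proposition 2.13]\label{PPcgg}
Let $\F$ be $M$-regular and let $\varphi:\F\to\CC(u)$ be a non-zero map to a skyscraper sheaf. Then $\varphi$ is non-zero on $H^0(\F\otimes\alpha)$ for general $\alpha\in\Pic^0(A)$.
\end{proposition}

The cited result gives a dense set of such $\alpha$, and the condition is open on the locus where $h^0(\F\otimes\alpha)$ is minimal.

\medskip\noindent{\bf Direct images of pluricanonical bundles.}
Throughout \S\S2--4, $Y$ is a smooth projective variety of general type, and $a:Y\to A$ is a morphism to an abelian variety, generically finite onto its image. Its \emph{exceptional locus} $Z$ is the union of its fibers of positive dimension. We write
$$Y\overset{\nu}{\longrightarrow}X\overset{b}{\longrightarrow}A$$
for the Stein factorization, and put $\G_m=\nu_*\omega_Y^m$. Let $X^\circ\subset X$ be the open set of rational Gorenstein points, and let $N=X- X^\circ$. These singularities are canonical, so $\G_m$ is the line bundle $\omega_X^m$ on $X^\circ$. The map $\nu$ identifies $Y-Z$ with an open subset of $X^\circ$, and $b(N)\subset a(Z)$.

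A sheaf $\F$ \emph{separates} a finite subscheme $\xi$ if $H^0(\F)\to H^0(\F_{|\xi})$ is onto. It is \emph{very ample away from} a subset if it separates all subschemes of length $\le2$ disjoint from that subset.

\begin{lemma}[cf.\ \cite{LPS}]\label{it0}
The sheaf $\G_m$ is $IT_0$ for $m\ge2$.
\end{lemma}
\begin{proof}
The canonical model $Y_c$ exists by \cite{BCHM} and has rational singularities. Hence $a$ induces a morphism $a_c:Y_c\to A$, and $b_*\G_m=a_{c*}\OO(mK_{Y_c})$. By Kawamata--Viehweg vanishing, $\OO(mK_{Y_c})\otimes a_c^*\alpha$ has no higher cohomology and no higher direct images.
\end{proof}

\begin{theorem}[\cite{CJ}, Theorem 1.1; see also \cite{PPS}, Theorem A]\label{CJ}
There is a finite decomposition
$$a_*\omega_Y\cong\bigoplus_i p_i^*\F_i\otimes\tau_i,$$
where $p_i:A\to A/K_i$ is the quotient by an abelian subvariety, $\F_i$ is a non-zero $M$-regular sheaf on $A/K_i$, and $\tau_i\in\Pic^0(A)$ is torsion.
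\end{theorem}

Let $S\subset A$ be the largest abelian subvariety with $a(Y)+S=a(Y)$. Since $a_*\omega_Y$ is torsion-free on $a(Y)$, each summand has support $a(Y)$. Thus $K_i\subset S$ for all $i$.

\medskip\noindent{\bf Leaves.}
A vector $v\in\Lie S$ defines a derivation of the function field of $a(Y)$. It extends uniquely to a rational vector field on $X$, still denoted $v$, and these fields commute. We say that $v$ is \emph{regular} at $x\in X$ if it preserves $\OO_{X,x}$. By normality, this means that $v$ has no pole on the smooth locus of a neighborhood of $x$.

Let $K_x$ be the largest abelian subvariety of $S$ such that all $v\in\Lie K_x$ are regular at $x$. For an abelian subvariety $K\subset K_x$, the fields in $\Lie K$ integrate near $x$ to a local holomorphic action, which covers the translation action of $K$. (At a singular point, extend the fields to an ambient manifold; their flows preserve $X$.)

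Near $x$, the set $b^{-1}(b(x)+K)$ is the local orbit of $x$. Indeed, a nearby point of this set can be moved by the action into $b^{-1}(b(x))$, where $x$ is isolated. The local orbit maps isomorphically onto a neighborhood of $b(x)$ in $b(x)+K$.

\begin{definition}
For $K\subset K_x$, let $\Lambda(x,K)$ be the unique irreducible component of $b^{-1}(b(x)+K)$ through $x$. It is the Zariski closure of the local orbit. The \emph{leaf} of $x$ is $\Lambda_x=\Lambda(x,K_x)$.
\end{definition}

\begin{lemma}\label{leaves}
(a) If $z\in\Lambda_x$, then $K_z\subset K_x$ and $\Lambda_z\subset\Lambda_x$.

\noindent(b) If $0\ne K\subset K_x$, there is a point $z\in\Lambda(x,K)$ with $K\not\subset K_z$.
\end{lemma}
\begin{proof}
(a) The local action of $K_x$ preserves every $v\in\Lie S$. So if $v$ is not regular at $x$, it is not regular along the local orbit, nor along its Zariski closure $\Lambda_x$. This gives $K_z\subset K_x$. The local action of $K_z$ near $z$ then preserves $b^{-1}(b(x)+K_x)$, and by connectedness it preserves each local irreducible component. Hence $\Lambda_x$ contains the local orbit of $z$.

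(b) Suppose that $K\subset K_z$ for all $z\in\Lambda(x,K)$. By the local description above, $\Lambda(x,K)$ is then a connected component of a fiber of $X\to A/K$. So it is a fiber of the Stein factorization of this map, and it lies in the open set where $\Lie K$ is regular. By properness, the general fiber of the Stein factorization also lies in this open set. That fiber is therefore \'etale over a translate of $K$, hence an abelian variety of positive dimension. This is impossible, as $Y$ is of general type.
\end{proof}

\section{Generation properties of the canonical sheaf}

If $a(Y)$ is not ruled by tori, then $a_*\omega_Y$ is $M$-regular; this is the input used in \cite{PP3}. In general $a_*\omega_Y$ is only $GV$. Caucci \cite{Ca} has described the base points common to \emph{all} twists of $\omega_Y$ by $\Pic^0$. To multiply sections we need to control a \emph{general} twist.

\begin{theorem}\label{cgg}
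Let $a$ be the Albanese map, and let $x\in X$ be a point with $\Lambda_x\cap N=\emptyset$. Then, for general $\alpha\in\Pic^0(A)$, the sheaf $\G_1\otimes\alpha$ has a section not vanishing at $x$.
\end{theorem}

In the lemmas that follow, $a$ need not be the Albanese map. We regard local sections of $a_*\omega_Y=b_*\G_1$ as top forms on $X$.

\medskip\noindent{\bf Trace projectors.}
Let $K\subset S$ be an abelian subvariety of dimension $k$, with quotient map $p:A\to A/K$. Let $W$ be a desingularization of the Stein factorization of $Y\to A/K$, with maps $h:X\dashrightarrow W$ and $g:W\to A/K$. The variety $Y_K=W\times_{A/K}A$ is smooth and irreducible, of the same dimension as $Y$, and there is a dominant rational map $\pi:Y\dashrightarrow Y_K$ over $A$. (These intermediate varieties are also central in \cite{CDJ} and \cite{CJ}.) Trace and pull-back of top forms give a projector
$$Q_K=\frac{1}{\deg\pi}\,\pi^*\circ{\rm Tr}_\pi:\ a_*\omega_Y\longrightarrow a_*\omega_Y,\qquad \im Q_K\cong p^*g_*\omega_W.$$
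Fix an invariant $k$-form $\theta$ on $A$ which is non-zero on $K$. Over $\OO_A$, the image of $Q_K$ is generated by the forms
$$s_\eta=h^*\eta\wedge b^*\theta,$$
where $\eta$ runs over the local sections of $g_*\omega_W$.

\begin{lemma}\label{regular}
If a local section of $\im Q_K$ does not vanish at $x\in X^\circ$, then $K\subset K_x$.
\end{lemma}
\begin{proof}
Some $s_\eta$ generates $\omega_X$ near $x$. The form $h^*\eta$ is holomorphic on the smooth locus near $x$, because $h$ is defined in codimension one. Any $v\in\Lie K$ is tangent to the fibers of $h$, so
$$\iota_v s_\eta=\pm\, h^*\eta\wedge b^*(\iota_v\theta)$$
is holomorphic there as well. Since $s_\eta$ is a nowhere vanishing top form, $v$ has no pole.
\end{proof}

\begin{lemma}\label{hom}
For every coherent sheaf $\E$ on $A/K$, we have $\Hom(\ker Q_K,p^*\E)=0$.
\end{lemma}
\begin{proof}
We may blow up $Y$ so that $f=h\circ\nu:Y\to W$ is a morphism. It has connected fibers and relative dimension $k$. Koll\'ar's theorems (\cite{Ko1}, Proposition 7.6, and \cite{Ko2}, Theorem 3.4) give $R^kf_*\omega_Y\cong\omega_W$, and $R^jg_*R^if_*\omega_Y=0$ for $j>0$, since $g$ is generically finite. Together with Grauert--Riemenschneider vanishing for $a$, this yields $R^kp_*(a_*\omega_Y)\cong g_*\omega_W$.

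The direct summand $R^kp_*(\im Q_K)$ is also isomorphic to $g_*\omega_W$, by the projection formula. Comparing Hilbert polynomials, we get $R^kp_*(\ker Q_K)=0$. By Grothendieck duality for $p$,
$$\Hom(\ker Q_K,p^*\E)\cong\Hom(R^kp_*(\ker Q_K),\E)=0.\qedhere$$
\end{proof}

For a finite set $\K$ of abelian subvarieties of $S$, put $\RR_\K=\bigcap_{K\in\K}\ker Q_K$. Let $\Bs(\RR_\K)\subset X^\circ$ be the closed set where all local sections of $\RR_\K$ vanish.

\begin{lemma}\label{flow}
(a) $\RR_\K$ is a direct summand of $a_*\omega_Y$, and
$$a_*\omega_Y=\RR_\K+\sum_{K\in\K}\im Q_K.$$

\noindent(b) If $x\in\Bs(\RR_\K)$, then $\Lambda_x\cap X^\circ\subset\Bs(\RR_\K)$.
\end{lemma}
\begin{proof}
Choose a smooth dense open set $\Omega\subset a(Y)$ over which $X$ and the $Y_K$, for $K\in\K$, are finite \'etale. Locally on $\Omega$, a section of $a_*\omega_Y$ is a vector of top forms on $\Omega$, with one entry for each sheet of $X$. The projector $Q_K$ averages the entries over the blocks of a partition of the sheets. So it is given by a constant real orthogonal projection matrix, and only finitely many such matrices occur. Identities between endomorphisms of $a_*\omega_Y$ can be checked over $\Omega$, by torsion-freeness.

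(a) The matrices of $U=\sum_{K\in\K}Q_K$ are symmetric, and their kernel is the common kernel of the $Q_K$. Take a real polynomial $q$ with $q(0)=1$ which vanishes at all their non-zero eigenvalues. Then $\Pi=q(U)$ is a projector onto $\RR_\K$, with symmetric matrices. Moreover $\im(1-\Pi)\subset\im U$. This proves (a).

(b) We use analytic stalks. The stalk of $a_*\omega_Y$ at $b(x)$ is the direct sum of the stalks of $\G_1$ at the points of $b^{-1}(b(x))$. Let $P$ be the projector onto the summand $\omega_{X,x}$. Over $\Omega$ it is given by diagonal matrices with entries $0$ and $1$. The matrices of
$$C=P\Pi P=(P\Pi)(P\Pi)^t$$
are symmetric and have the same image as those of $P\Pi$. As they are finite in number, there is a polynomial $r$ with $P\Pi=C\,r(C)P\Pi$. Therefore
$$M:=P\big((\RR_\K)_{b(x)}\big)=C(\omega_{X,x}).$$

Let $v\in\Lie K_x$. Its Lie derivative $L_v$ preserves $\omega_{X,x}$. Over $\Omega$ it acts entry by entry, so it commutes with the locally constant matrices of $C$. Hence $L_vM\subset M$.

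Write $\OO_{X,x}\cdot M=\mathfrak c\cdot\omega_{X,x}$. The ideal $\mathfrak c$ defines $\Bs(\RR_\K)$ near $x$. It is contained in the maximal ideal, and we have just shown that it is stable under $\Lie K_x$. So all derivatives of its elements along the local orbit vanish at $x$, and the orbit lies in $\Bs(\RR_\K)$. Now take the Zariski closure in $X^\circ$.
\end{proof}

\noindent{\bf Passing to an \'etale cover.}
Suppose that $a$ is the Albanese map. Let $\mu:A\to A$ be multiplication by a positive integer killing all the $\tau_i$ of Theorem \ref{CJ}, and let $a':Y'\to X'\to A$ be the base change by $\mu$. The variety $Y'$ is connected, because $H_1(Y,\mathbb Z)\to H_1(A,\mathbb Z)$ is onto. We have
\begin{equation}\label{cover}
a'_*\omega_{Y'}\cong\bigoplus_i p_i^*\F_i',
\end{equation}
where $\F_i'$ is the pull-back of $\F_i$ by an isogeny, hence $M$-regular. The torus $S$ is unchanged, and $N$ is replaced by its preimage. If $x'\in X'$ lies over $x$, then $K_{x'}=K_x$, and $\Lambda(x',K)$ maps onto $\Lambda(x,K)$.

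\begin{proof}[Proof of Theorem \ref{cgg}]
We work first on $X'$. Let $\K$ be the set of non-zero $K_i$, and let $\RR=\RR_\K\subset a'_*\omega_{Y'}$. By Lemma \ref{hom}, $\RR$ is contained in the sum of those terms of (\ref{cover}) with $K_i=0$. By Lemma \ref{flow}(a) it is a direct summand of that sum. So $\RR$ is $M$-regular (or zero).

\smallskip\noindent{\bf Claim.} \emph{If $y\in\Bs(\RR)$, then $\Lambda_y\not\subset X'^\circ$.}

\smallskip
Suppose otherwise, and choose a counterexample $y$ with $\dim K_y$ minimal. Since $X'\to A$ is finite, some local section of $a'_*\omega_{Y'}$ does not vanish at $y$. By Lemma \ref{flow}(a), the same is true of $\im Q_K$ for some $K\in\K$. Hence $K_y\neq0$ by Lemma \ref{regular}.

By Lemma \ref{leaves} there is a point $z\in\Lambda_y$ with $K_z\subsetneq K_y$ and $\Lambda_z\subset\Lambda_y\subset X'^\circ$. By Lemma \ref{flow}(b), $z\in\Bs(\RR)$. This contradicts minimality and proves the Claim.

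\smallskip
Now let $x'$ lie over $x$. By the Claim, $x'\notin\Bs(\RR)$. Proposition \ref{PPcgg} shows that, for general $\alpha$, some element of
$$H^0(a'_*\omega_{Y'}\otimes\mu^*\alpha)=\bigoplus_{\tau\in\ker\mu^*}H^0(X,\G_1\otimes\alpha\otimes\tau)$$
does not vanish at $x'$. Let $\Sigma$ be the set of $\alpha$ such that $\G_1\otimes\alpha$ has a section not vanishing at $x$. Finitely many translates of $\Sigma$ cover a dense open set, so $\Sigma$ is dense. It is open in the locus where $h^0(\G_1\otimes\alpha)$ is minimal, so it contains a dense open set.
\end{proof}

\section{Pluricanonical maps of varieties of maximal Albanese dimension}

In this section $a$ is the Albanese map. Put $N_1=\{x\in X\mid\Lambda_x\cap N\neq\emptyset\}$, so that
$$N\subset N_1\subset b^{-1}(b(N)+S).$$

\begin{theorem}\label{main}
Let $Y$ be a smooth complex projective variety of general type and maximal Albanese dimension, and let $\alpha\in\Pic^0(Y)$.

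\noindent(a) For $m\ge2$, the sheaf $\G_m\otimes\alpha$ separates every subscheme of $X-N_1$ of length at most $m-1$.

\noindent(b) Away from $a^{-1}(a(Z)+S)$, the bundle $\omega_Y^2\otimes\alpha$ is globally generated and $\omega_Y^3\otimes\alpha$ is very ample.

\noindent(c) If $X$ has rational Gorenstein singularities, then $\omega_X^2\otimes\alpha$ is globally generated, $\omega_X^3\otimes\alpha$ is very ample, and $\chi(\omega_Y)>0$. In particular this holds, with $X=Y$, whenever $a$ is finite.
\end{theorem}

\begin{remark}
The hypothesis of \cite{PP3}, Theorem 6.1, is that $S=0$. In that case the set removed in (b) is $Z$. The exponents in (c) are optimal in every dimension, as products of curves of genus $2$ show.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Given Theorem \ref{cgg}, we can use the method of reducible sections, as in \cite{PP1} and \cite{PP3}. We prove (a), for all $m$ and $\alpha$, by induction on the length $\ell\le m-1$ of the subscheme $\xi$. The case $\ell=0$ is trivial. Choose $\xi'\subset\xi$ of length $\ell-1$, so that $\I_{\xi'}/\I_\xi\cong\CC(x)$ for some point $x$.

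We claim that, for general $\beta$, the sheaf $\I_{\xi'}\G_{m-1}\otimes\beta$ has a section $t$ which does not vanish on $\xi$. If $m=2$, this is Theorem \ref{cgg}. If $m\ge3$, every twist of $\G_{m-1}$ separates $\xi'$ by induction. Then $\I_{\xi'}\G_{m-1}$ is $IT_0$ by Lemma \ref{it0}, and Proposition \ref{PPcgg} applies.

For general $\beta$, Theorem \ref{cgg} also gives a section $s$ of $\G_1\otimes\alpha\otimes\beta^{-1}$ with $s(x)\ne0$. The product $st$ is a section of $\G_m\otimes\alpha$ which vanishes on $\xi'$ but not on $\xi$. Since $\G_m\otimes\alpha$ separates $\xi'$ by induction, it separates $\xi$.

Part (b) follows because $\nu$ embeds the complement of $a^{-1}(a(Z)+S)$ in $X-N_1$. In (c) we have $N_1=\emptyset$. Moreover, by generic vanishing $\chi(\omega_Y)=h^0(\omega_Y\otimes\beta)$ for general $\beta$, and this is positive by Theorem \ref{cgg}.
\end{proof}

\noindent{\bf The tetracanonical system.}
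The set $N_1$ can be all of $X$; by Theorem \ref{cgg} this happens whenever $\chi(\omega_Y)=0$. With one more power of the canonical bundle, much less needs to be removed. Let $N_2\subset N_1$ be the union of $N$ and of those $\Lambda(x,K)$, with $K\ne0$, which meet $N$ and are images of abelian varieties. A very general point of $X$ lies outside $N_2$, since $Y$ is of general type.

\begin{theorem}\label{four}
For $m\ge4$ and $\alpha\in\Pic^0(Y)$, the sheaf $\G_m\otimes\alpha$ is very ample away from $N_2$. In particular, if $X$ receives no non-constant map from an abelian variety, then $\omega_Y^4$ is very ample away from $Z$.
\end{theorem}

The proof rests on the next lemma. For a general point $x$ it is due to Tirabassi \cite{Ti}, and the first step below is her argument.

\begin{lemma}\label{mreg}
If $x\in X-N_2$, then $\I_x\G_2$ is $M$-regular.
\end{lemma}
\begin{proof}
By Lemma \ref{it0}, $V^i(\I_x\G_2)=\emptyset$ for $i\ge2$, and $V^1(\I_x\G_2)$ consists of those $\alpha$ for which all sections of $\G_2\otimes\alpha$ vanish at $x$. Suppose that this locus contains an irreducible divisor $D$. Then $D$ is the preimage of an ample divisor under $\Pic^0(A)\to\Pic^0(K)$, for some abelian subvariety $K\neq0$ of $A$. We will show that $x\in N_2$.

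\emph{Step 1.} Let $I$ be the non-empty set of indices $i$ such that the $i$-th summand in Theorem \ref{CJ} has a local section not vanishing at $x$. Let $i\in I$. By Proposition \ref{PPcgg}, $\G_1\otimes\tau_i^{-1}\otimes\beta$ has a section not vanishing at $x$, for general $\beta\in\Pic^0(A/K_i)$. Multiplying two such sections, we see that $D$ is disjoint from $\tau_i^{-2}\otimes\Pic^0(A/K_i)$. An ample divisor meets every subvariety of positive dimension, so this coset maps to a point in $\Pic^0(K)$. Hence $K\subset K_i\subset S$ for all $i\in I$.

\emph{Step 2.} Pass to the cover $b':X'\to A$, and let $x'$ lie over $x$. By Step 1 and Lemma \ref{hom}, $\ker Q_K$ is contained in the sum of the terms of (\ref{cover}) with $i\notin I$. Thus $x'\in\Bs(\ker Q_K)$. At every point $z$ of $\Bs(\ker Q_K)$ some section of $\im Q_K$ is non-zero, so $K\subset K_z$ by Lemma \ref{regular}. In particular $\Lambda=\Lambda(x',K)$ is defined. By Lemma \ref{flow}(b), $\Lambda\cap X'^\circ\subset\Bs(\ker Q_K)$. Lemma \ref{leaves}(b) now shows that $\Lambda\not\subset X'^\circ$.

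\emph{Step 3.} Choose $s_\eta$ not vanishing at $x'$. It is defined along all of $\Lambda$, since $\Lambda$ maps to a point of $A/K$. Let $\Lambda^\circ\subset\Lambda\cap X'^\circ$ be the open set where $s_\eta\ne0$. Each ratio $s_{\eta'}/s_\eta=h^*(\eta'/\eta)$ is regular along $\Lambda^\circ$ and killed by $\Lie K$. So it is constant on $\Lambda^\circ$.

Let $t$ be a local section of $a'_*\omega_{Y'}$ near a point $u\in A$. On $\Lambda^\circ$ it agrees with $Q_Kt$, which is an $\OO_A$-linear combination of forms $s_{\eta'}$. Therefore $t/s_\eta$ takes the same value at all points of $\Lambda^\circ$ over $u$. But $b'$ is finite, so such sections $t$ separate these points. Hence $b'$ is injective on $\Lambda^\circ$.

The finite map $\Lambda\to b'(x')+K$ is thus birational, so it is an isomorphism. Consequently $\Lambda(x,K)$ is the image of an abelian variety. It meets $N$ by Step 2, and $x\in N_2$.
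\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $\xi\subset X-N_2$ have length $1$ or $2$, and choose $\xi'\subset\xi$ with $\I_{\xi'}/\I_\xi\cong\CC(y)$. The sheaves $\I_{\xi'}\G_2$ and $\G_{m-2}$ are $M$-regular by Lemmas \ref{it0} and \ref{mreg}. So for general $\beta$ there is a section of $\I_{\xi'}\G_2\otimes\beta$ not vanishing on $\xi$, and a section of $\G_{m-2}\otimes\alpha\otimes\beta^{-1}$ not vanishing at $y$. Their product vanishes on $\xi'$ but not on $\xi$. Applying this first in length $1$ and then in length $2$ gives the result.
\end{proof}

The next section shows that images of abelian varieties must be removed in Theorem \ref{four}. We have not been able to decide whether its exponent can be lowered.

\begin{question}
Is $\G_3$ very ample away from $N_2$?
\end{question}

\section{Optimality of the sixth power}

Here we show that the exponent in \cite{PP3}, Theorem 6.7, cannot be improved, even under the Chen--Hacon hypothesis. The construction is a non-abelian variant of the threefold of Ein and Lazarsfeld (\cite{EL}, Example 1.13).

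\begin{theorem}\label{example}
For every $n\ge3$ there is a smooth projective $n$-fold $Y$ of general type and maximal Albanese dimension, with $\chi(\omega_Y)>0$, containing an elliptic curve $\Gamma\not\subset Z$ with the following properties.

\noindent(a) For $m\le5$ and $\alpha\in\Pic^0(Y)$, the system $|\omega_Y^m\otimes\alpha|$ does not embed any non-empty Zariski open subset of $\Gamma$.

\noindent(b) For $m=2,3$, every point of $\Gamma-Z$ is a base point of $\omega_Y^m\otimes\alpha$ for some $\alpha$.
\end{theorem}

\begin{proof}
It suffices to treat $n=3$ and then take products with curves of genus $2$.

\emph{Step 1: a curve.} Let $G\subset SL_2(\mathbb Z[i])$ be the quaternion group of order $8$, generated by
$$\begin{pmatrix}i&0\\0&-i\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The commutator of these generators is $\sigma=-1$, and every non-trivial subgroup of $G$ contains $\sigma$. Let $E$ be an elliptic curve and $e\in E$. Sending the standard free generators of $\pi_1(E-e)$ to these matrices gives a connected $G$-cover $q:C\to E$. It is branched only over $e$, with ramification index $2$, and $C$ has genus $3$.

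If $w=u^2$, the form $f(w)(dw)^m$ is regular in $u$ exactly when ${\rm ord}\,f\ge-m/2$. Hence
\begin{equation}\label{floor}
(q_*\omega_C^m)^G\cong\OO_E(\lfloor m/2\rfloor e).
\end{equation}

\emph{Step 2: a surface.} The group $G$ acts on $T_0=(\CC/\mathbb Z[i])^2$. Choose a finite $G$-invariant map $f_0:T_0\to\PP^2$. Let $B$ be a product of two curves of genus $2$, with a finite map $f_1:B\to\PP^2$. After composing $f_1$ with a general projective transformation, it is \'etale over $f_0(0)$, and
$$T=T_0\times_{\PP^2}B$$
is smooth by Kleiman's transversality theorem. The surface $T$ is connected by the Fulton--Hansen theorem (\cite{La}, \S3.3). By adjunction, $\omega_T$ is the product of the pull-backs of $\omega_B$ and $\OO_{\PP^2}(3)$, so it is ample.

The group $G$ acts on $T$ through the first factor, and $\sigma$ has finitely many fixed points. A point $t_0\in T$ over $0\in T_0$ is fixed by $G$, and $T\to T_0$ is \'etale at $t_0$. Since $G\subset SL_2$, it acts trivially on the fiber of $\omega_T$ at $t_0$.

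\emph{Step 3: the threefold.} Let $X=(C\times T)/G$. The action is free outside the finitely many fixed points of $\sigma$, and the stabilizer of each of these is $\langle\sigma\rangle$. So $X$ has only terminal singularities of type $\frac12(1,1,1)$, and $K_X$ is ample. The natural map $X\to E\times B$ is finite.

Let $Y$ be the blow-up of the singular points. It is smooth and of general type. Its Albanese map contracts the exceptional planes and is finite on $X$, so $X$ is its Stein factorization. The curve $(C\times\{t_0\})/G$ is a section of $X\to E$. Let $\Gamma\cong E$ be its strict transform. Then $\Gamma\cap Z$ is finite.

A section of $\omega_Y^m\otimes\alpha$ pulls back to a $G$-invariant twisted pluricanonical form on $C\times T$, by Hartogs' theorem. Restrict it to $C\times\{t_0\}$. By Step 2 we get an invariant section of $\omega_C^m\otimes q^*(\alpha_{|\Gamma})$. So by (\ref{floor}), the system induced on $\Gamma-Z$ is a subsystem of
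$$|\OO_E(\lfloor m/2\rfloor e)\otimes\alpha_{|\Gamma}|.$$
For $m\le5$ this has degree at most $2$, hence dimension at most $1$, which proves (a). For $m=2,3$ it consists of a single point. As $\alpha$ varies in $\Pic^0(E)$, this point runs through all of $E$, which proves (b).

Finally, $B$ embeds in its Albanese variety with finite stabilizer, so all leaves lie in fibers of $X\to B$. A general fiber avoids the finite set $N$. By Theorem \ref{cgg} and generic vanishing, $\chi(\omega_Y)>0$.
\end{proof}

\begin{remark}
The singularities of $X$ above are terminal of index $2$, so the Gorenstein hypothesis in Theorem \ref{main}(c) cannot be dropped. The example also shows that the exponents $2r$ and $3r$ of \cite{LPS}, for generation and very ampleness, are optimal when $r=2$. The introduction of \cite{LPS} refers to \cite{JLT} for the smooth case. The theorem proved in \cite{JLT} concerns birationality, and by Theorem \ref{example} it does not extend to very ampleness away from $Z$.
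\end{remark}

\section{Tensor products without local freeness}

By \cite{PP3}, Theorem 3.2, the tensor product of two $GV$ (resp.\ $M$-regular) sheaves is $GV$ (resp.\ $M$-regular) if one of them is locally free. Whether this condition can be removed is asked there; see also \cite{PP2}, Question 3.9. The answer depends on the dimension.

\begin{theorem}\label{tensor}
Let $A$ be an abelian variety of dimension $g$.

\noindent(1) Let $\F$ and $\G$ be $GV$ (resp.\ $M$-regular) sheaves on $A$. Assume that the locus where neither is locally free has dimension at most $2$, which is automatic if $g\le3$. Then $\F\otimes\G$ is $GV$ (resp.\ $M$-regular).

\noindent(2) If $g\ge4$, there are $IT_0$ sheaves $\F$ and $\G$ on $A$ such that $\F\otimes\G$ is not $GV$.
\end{theorem}

Part (1) adapts the proof in \cite{PP3}. Part (2) is in the spirit of Caviglia's examples for Castelnuovo--Mumford regularity \cite{Cav}.

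\begin{proof}
(1) Let $\R\FM$ be the Fourier--Mukai functor, and put
$$\Phi(\F)=\R\FM\,\R\mathcal Hom(\F,\OO_A)[g].$$
If $\F$ is $GV$ then $\Phi(\F)$ is a sheaf, and it is torsion-free if $\F$ is $M$-regular. The $GV$ and $M$-regularity conditions may be tested on the supports of the $R^i\FM\F$ in place of the $V^i(\F)$. (See \cite{PP3}, \S2, for these facts.)

Let $\E=\F\otimes^{\mathbf L}\G$, and let $\mathsf m$ be the group law of $\Pic^0(A)$. By \cite{Mu}, (3.7) and (3.8),
$$\Phi(\E)\cong\R\mathsf m_*(\Phi(\F)\boxtimes\Phi(\G)),\qquad \R\FM\E\cong(-1)^*\R\mathcal Hom(\Phi(\E),\OO).$$
Thus the cohomology sheaves $\mathcal H^j$ of $\Phi(\E)$ vanish for $j<0$. In the $M$-regular case, $\mathcal H^0$ is torsion-free.

Up to $(-1)^*$, the sheaf $R^i\FM\E$ is filtered by subquotients of the sheaves $\mathcal Ext^{i+j}(\mathcal H^j,\OO)$ with $j\ge0$. These are supported in codimension $\ge i+j$. If $\mathcal H^0$ is torsion-free and $i>0$, the term with $j=0$ is supported in codimension $>i$ (\cite{PP3}, Lemma 2.9). So for $i>0$ the support of $R^i\FM\E$ has codimension $\ge i$ (resp.\ $>i$).

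For $l\ge1$, the sheaf $\mathcal Tor_l(\F,\G)$ has support of dimension $\le2$. Hence $R^{i+1+l}\FM\,\mathcal Tor_l(\F,\G)=0$ for $i\ge1$. It follows that $R^i\FM\E\to R^i\FM(\F\otimes\G)$ is onto for $i\ge1$, which proves (1).

(2) Let $L$ be very ample and let $x,u,w\in H^0(L)$ be general. Then $D=\{x=0\}$ is smooth and irreducible, and $u=w=0$ has codimension $2$ in $D$. Let $\G=L^2_{|D}$, and let $\F$ be the cokernel of the injective map
$$\Psi=\begin{pmatrix}u&w&0&0\\0&u&w&0\\0&0&u&w\\0&0&0&x\end{pmatrix}:\ L^{\oplus4}\longrightarrow(L^2)^{\oplus4}.$$
Both sheaves are cokernels of injections between sums of ample line bundles, so both are $IT_0$.

On $D$, the map $\Psi$ has generic rank $3$. Its kernel is generated by $(w^3,-uw^2,u^2w,-u^3)$, since this vector vanishes only in codimension $2$. We obtain an exact sequence
$$0\to\OO_D\to(L^3_{|D})^{\oplus4}\to(L^4_{|D})^{\oplus4}\to\F\otimes\G\to0,$$
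whose two middle terms are $IT_0$. Since $g-3\ge1$, for every $\alpha\in\Pic^0(A)$ we get
$$H^{g-3}(\F\otimes\G\otimes\alpha)\cong H^{g-1}(D,\alpha_{|D})\cong H^0(D,(L\otimes\alpha^{-1})_{|D})^\vee.$$
The last space has dimension at least $h^0(L)-1>0$. Thus $V^{g-3}(\F\otimes\G)=\Pic^0(A)$, and $\F\otimes\G$ is not $GV$.
\end{proof}

\end{document}
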